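\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{On spherically symmetric Nahm data and the Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the spherically symmetric solutions of Nahm's equations in every rank and write them down in closed form. They correspond to pencils of commuting Lefschetz operators satisfying the Hodge--Riemann relations. Every nonzero solution becomes singular, all singularities are simple poles, and the residues can be read off from Jordan chains. We then classify the spherically symmetric Nahm data of $\SU(r)$-monopoles with maximal symmetry breaking. They correspond to filtered vector spaces modelled on the equivariant cohomology of a Hamiltonian circle action. In particular, the symplectic quotients of a projective manifold with isolated fixed points at distinct levels form the Nahm data of such a monopole.
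\end{abstract}

\section{Introduction}

The Nahm transform is one of the main bridges between gauge theory and ordinary differential equations. It produces BPS monopoles on $\R^3$ from skew-Hermitian solutions of Nahm's equations
\begin{equation}\label{eq:nahm}
\dot T_1=[T_2,T_3],\qquad \dot T_2=[T_3,T_1],\qquad \dot T_3=[T_1,T_2]
\end{equation}
on a row of adjacent intervals, with prescribed behavior at the endpoints \cite{Na,Hi,HM}. Explicit solutions are rare, and most have been found by imposing a symmetry. In this paper we consider the full rotation group. The spectral curve is then a multiple of the zero section, so it does not tell one solution from another. Two questions present themselves:
\begin{enumerate}[label=$(\roman*)$]
\item What are the spherically symmetric solutions of \eqref{eq:nahm}, and which singularities do they develop?
\item How do they fit together, over several intervals, to form the Nahm data of a monopole?
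\end{enumerate}

On the monopole side, spherical symmetry leads to Toda equations \cite{WB,LS}, and existence is governed by the rational maps of Jarvis \cite{Ja}, whose correspondence is not explicit. On the Nahm side, particular families were found in \cite{BCGPS,Da}. The closest earlier work is that of Charbonneau, Dayaprema, Lang, Nagy and Yu \cite{CDLNY}. Under some additional hypotheses they determine the form of the spherically symmetric ansatz. They solve it for chains of two irreducible representations and in one case of three. Their solutions live on a single interval, and they leave open both the case of several intervals and the question which singularities can occur.

We answer question $(i)$ for every representation of $\SU(2)$. A \emph{pencil} is a graded vector space $A$ with a Poincar\'e pairing and a family $L_s=L_0+sN$ of commuting self-adjoint operators of degree $2$. If $L_s$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations, we say that it \emph{polarizes} $A$. It then has a Hodge metric $h_s$ and an adjoint $\Lambda_s$. Our first result is the following (cf.\ Theorems \ref{thm:pencils} and \ref{thm:poles}).

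\begin{theorem}\label{thm:intro1}
Maximal spherically symmetric solutions of \eqref{eq:nahm} correspond bijectively, up to isomorphism, to pencils together with a maximal interval $I$ on which $L_s$ polarizes.
\begin{enumerate}[label=$(\roman*)$]
\item The solution is defined exactly on $I$. On the Hermitian bundle $(A,h_s)$ with the unitary connection $\frac d{ds}-\frac12[N,\Lambda_s]$ it is given by
\[
T_2-iT_1=N,\qquad -2iT_3=[N,\Lambda_s].
\]
All of these data are rational functions of $s$.
\item If the solution is nonzero, then $I\neq\R$, and every finite endpoint $s_0$ of $I$ is a simple pole. The residue is the representation of $\su(2)$ with character $\sum \ell\,q^{c}$. The sum runs over the graded Jordan chains of $L_{s_0}$, and $\ell$ and $c$ are the length and the mean degree of a chain.
\end{enumerate}
\end{theorem}

That nilpotent orbits of Hodge structures give solutions of Nahm's equations goes back to Schmid \cite[Lemma 9.8]{Sc}, see also \cite{Pe}. The passage from pencils to solutions is an instance of this. The point of Theorem \ref{thm:intro1} is that every spherically symmetric solution arises in this way.

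We answer question $(ii)$ for maximal symmetry breaking, where the boundary conditions are those of Hurtubise and Murray \cite{HM}. A \emph{fixed point datum} consists of a vector space $E$ with a nondegenerate Hermitian form, a self-adjoint operator $\mu$ with simple real spectrum, and a self-dual filtration which $\mu$ shifts by one step. It determines a pencil between any two consecutive eigenvalues of $\mu$, by the formulas which compute the cohomology of a symplectic quotient. We call it \emph{polarized} if these pencils satisfy the hard Lefschetz theorem and a sign condition holds. Every spherically symmetric Nahm datum is a sum of two \emph{pure} ones, in each of which the jumps in rank have the same parity. For these we have (cf.\ Theorem \ref{thm:data})

\begin{theorem}\label{thm:intro2}
\begin{enumerate}[label=$(\roman*)$]
\item Pure spherically symmetric Nahm data with endpoints $\mu_1<\dots<\mu_r$ correspond bijectively, up to isomorphism, to polarized fixed point data with these eigenvalues. On each interval the solution is given by Theorem \ref{thm:intro1}.
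\item Let the circle act linearly on a smooth projective variety of complex dimension $n$, with $r$ isolated fixed points at distinct levels of the moment map. Then its equivariant cohomology is a polarized fixed point datum. The Nahm matrices at $s$ act on the cohomology of the symplectic quotient at level $s$, and the rank jumps by $n-2\lambda$ at a fixed point of Morse index $2\lambda$.
\end{enumerate}
\end{theorem}

Part $(ii)$ has a precursor in physics. Sonner and Tong \cite{ST} observed that Berry connections in quantum mechanics with four supercharges satisfy the Bogomolny equation and its relatives.

Two things are not done here. We do not treat several intervals with nonmaximal symmetry breaking. We also do not know whether the fixed point datum of every Hamiltonian circle action with isolated fixed points is polarized. This is the analogue, for quotients, of Karshon's question on the hard Lefschetz property \cite[Problem 4.2]{BIRS}, see \cite{Cho}, which we do not settle.

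Section \ref{sec:prelim} collects what we need about Nahm data, Lefschetz operators and circle actions. In Section \ref{sec:pencils} we set up the correspondence with pencils, and in Section \ref{sec:poles} we determine the poles. Section \ref{sec:real} contains the proof of Theorem \ref{thm:intro2}. In Section \ref{sec:examples} we solve the chains of \cite{CDLNY} for every length and give examples on several intervals.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are complex and finite-dimensional. Hermitian forms are linear in the first argument.

\subsection{Nahm's equations and spherical symmetry}

\begin{definition}\label{def:sym}
Let $V$ be a Hermitian vector space. A \emph{spherically symmetric solution}, or briefly a \emph{symmetric solution}, is a solution $T_i\colon I\to\mathfrak u(V)$ of \eqref{eq:nahm} on an open interval, together with constant $Y_1,Y_2,Y_3\in\mathfrak u(V)$ such that
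\begin{equation}\label{eq:sym}
[Y_i,Y_j]=\textstyle\sum_k\epsilon_{ijk}Y_k,\qquad [Y_i,T_j]=\sum_k\epsilon_{ijk}T_k.
\end{equation}
\end{definition}

\begin{remark}\label{rem:generators}
Such $Y_i$ exist whenever every rotation of $(T_1,T_2,T_3)$ is undone by some unitary conjugation, with no regularity assumption. Indeed, the stabilizer of $T$ in $\SO(3)\times\U(V)$ is then a compact group surjecting onto $\SO(3)$, and a surjection of compact Lie algebras splits.
\end{remark}

We put
\[
H=2iY_3,\quad L=iY_1-Y_2,\quad \Lambda=L^*,\qquad K=-2iT_3,\quad N=T_2-iT_1.
\]
Then $[H,L]=2L$ and $[L,\Lambda]=H$, and \eqref{eq:nahm} becomes
\begin{equation}\label{eq:nahmC}
\dot N=-\tfrac12[K,N],\qquad \dot K=-[N,N^*].
\end{equation}
The second condition in \eqref{eq:sym} says that the linear map $\mathfrak{sl}_2\to\operatorname{End}V$ sending $L,H,\Lambda$ to $N,K,N^*$ is equivariant. In particular,
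\begin{equation}\label{eq:comm}
[H,N]=2N,\quad [L,N]=0,\quad [N,\Lambda]=K,\quad [H,K]=0,\quad [K,L]=2N.
\end{equation}

\subsection{Nahm data}

Let $W\oplus S$ be a direct sum with $\dim S=k\geq1$. We write $\cB_k$ for the algebra of germs, for small $z>0$, of block matrices
\[
\begin{pmatrix}a(z)&z^{(k-1)/2}b(z)\\ z^{(k-1)/2}c(z)&d(z)\end{pmatrix}
\]
with $a,b,c,d$ analytic at $z=0$.

\begin{definition}\label{def:data}
A \emph{Nahm datum} consists of real numbers $\mu_1<\dots<\mu_r$, Hermitian spaces $V_0,\dots,V_r$ with $V_0=V_r=0$, and solutions $T^j$ of \eqref{eq:nahm} in $\mathfrak u(V_j)$ on $(\mu_j,\mu_{j+1})$. With $k_p=\dim V_p-\dim V_{p-1}$ and $z=|s-\mu_p|$, the following is required at each $\mu_p$.
\begin{enumerate}[label=(\alph*)]
\item If $k_p>0$, an orthogonal decomposition $V_p=V_{p-1}\oplus S$ is given. The solution $T^{p-1}$ extends analytically to $\mu_p$, and $T_i^p-R_i/(s-\mu_p)\in\cB_{k_p}$. Here the $R_i$ vanish on $V_{p-1}$, and the $-R_i$ generate an irreducible representation of $\su(2)$ on $S$. The $V_{p-1}$-block of $T^p_i$ tends to $T_i^{p-1}(\mu_p)$.
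\item If $k_p<0$, the same holds with the roles of $p-1$ and $p$ exchanged.
\item If $k_p=0$, then $V_p=V_{p-1}$, both solutions extend to $\mu_p$, and
$T^p_i(\mu_p)-T_i^{p-1}(\mu_p)=uy_iu^*$ for a linear map $u\colon\C^2\to V_p$, given up to a phase. Here the $y_i$ are the standard generators of $\su(2)$, with $[y_1,y_2]=y_3$.
\end{enumerate}
The datum is \emph{spherically symmetric} if all $T^j$ are symmetric solutions, and the inclusions, identifications and maps $u$ above are $\su(2)$-equivariant.
\end{definition}

These are the boundary conditions of \cite{HM}. After a translation making $\sum\mu_p=0$, the Nahm transform turns such a datum into an $\SU(r)$-monopole with masses $\mu_p$ and magnetic weights $k_p$. Our proofs do not use the transform. The argument of Remark \ref{rem:generators} shows that spherical symmetry is the same as invariance under rotations up to isomorphism.

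We call a symmetric datum \emph{pure} if all $k_p$ have the same parity. The $T^j$ preserve the parity of the weights of $H$. At $\mu_p$ only the weights congruent to $k_p-1$ modulo $2$ are affected. Hence every symmetric datum is the sum of two pure ones, with complementary sets of endpoints.

\subsection{Lefschetz operators}\label{sec:lefschetz}

The facts in this subsection are standard, see e.g.\ \cite{LL}. Let $A=\bigoplus_{m\in\Z}A_m$, and let $H$ act on $A_m$ by $m$. A \emph{Poincar\'e form} is a nondegenerate Hermitian form $Q$ with $Q(A_m,A_{m'})=0$ unless $m+m'=0$.

A $Q$-self-adjoint operator $L$ of degree $2$ is \emph{Lefschetz} if $L^m\colon A_{-m}\to A_m$ is bijective for all $m\geq0$. There is then a unique $\Lambda$ of degree $-2$ with $[L,\Lambda]=H$. A vector $v\in A_{-a}$ is \emph{primitive} if $L^{a+1}v=0$. We define a $Q$-self-adjoint involution $\sigma$ by
\[
\sigma\Big(\frac{L^jv}{j!}\Big)=(-1)^{\lfloor a/2\rfloor}\frac{L^{a-j}v}{(a-j)!},\qquad v\in A_{-a}\text{ primitive},\quad 0\leq j\leq a.
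\]
It equals $\exp(\frac{i\pi}2(L+\Lambda))$ in even degrees, and $-i$ times this operator in odd degrees. Hence, on operators of even degree, conjugation by $\sigma$ is the action of an element of $\SU(2)$. This element exchanges $L$ and $\Lambda$ and sends $H$ to $-H$.

We say that $L$ \emph{polarizes} $A$ if it is Lefschetz and $h=Q(\sigma\,\cdot,\cdot)$ is positive definite. This amounts to the Hodge--Riemann relations $(-1)^{\lfloor a/2\rfloor}Q(L^av,v)>0$ for all primitive $0\neq v\in A_{-a}$. With respect to the \emph{Hodge metric} $h$ one then has $H^*=H$ and $L^*=\Lambda$.

On the set of Lefschetz operators, $\Lambda$, $\sigma$ and $h$ are regular rational functions of $L$, and $h$ is nondegenerate. So if one member of a connected family of Lefschetz operators polarizes, then all do. We refer to this as \emph{continuity}.

\begin{definition}
A \emph{pencil} is a graded space $A$ with a Poincar\'e form $Q$ and a family $L_s=L_0+sN$, $s\in\R$, where $L_0$ and $N$ are commuting $Q$-self-adjoint operators of degree $2$.
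\end{definition}

\subsection{Hamiltonian circle actions}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold with a Hamiltonian circle action with isolated fixed points and moment map $\mu$. Let $2\lambda(p)$ be the Morse index of a fixed point $p$. Let $e(p)$ be the product of its weights, which has sign $(-1)^{\lambda(p)}$. We write the restriction of $\alpha\in H^{2a}_{S^1}(M;\C)$ to $p$ as $\alpha_pt^a$. The generator $t$ is normalized so that $[\omega]$ has an equivariant extension $\widetilde\omega$ with $\widetilde\omega_p=-\mu(p)$.

\begin{theorem}[\cite{Ki,AB,TW}]\label{thm:circle}
\begin{enumerate}[label=(\alph*)]
\item Restriction to the fixed points is injective, there is no cohomology in odd degrees, and $\dim H^{2a}_{S^1}(M)=\#\{p\mid\lambda(p)\leq a\}=\#\{p\mid\lambda(p)\geq n-a\}$.
\item The least degree of a class which vanishes at all fixed points below $p$, but not at $p$, is $2\lambda(p)$.
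\item If $\deg\alpha<2n$, then $\sum_p\alpha_p/e(p)=0$.
\item For a regular value $s$, let $X_s=\mu^{-1}(s)/S^1$. The Kirwan map $H^*_{S^1}(M)\to H^*(X_s)$ is surjective and sends $\widetilde\omega+st$ to the reduced symplectic class $[\omega_s]$. Its kernel is spanned by the classes vanishing at all fixed points below $s$ and those vanishing at all fixed points above $s$.
\end{enumerate}
\end{theorem}

\section{From symmetric solutions to pencils}\label{sec:pencils}

In this section we prove the following.

\begin{theorem}\label{thm:pencils}
Isomorphism classes of symmetric solutions on maximal intervals correspond bijectively to isomorphism classes of pairs $(A,I)$, where $A$ is a pencil and $I$ is a component of $\{s\mid L_s\text{ polarizes }A\}$. The solution attached to $(A,I)$ has maximal interval $I$. It is obtained by writing
\begin{equation}\label{eq:solution}
h_s,\qquad (L_s,H,\Lambda_s),\qquad N,\qquad K_s=[N,\Lambda_s]
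\end{equation}
in a frame which is parallel for $\nabla=\frac d{ds}-\frac12K_s$.
\end{theorem}

We first compare the two structures at a single value of $s$.

\begin{lemma}\label{lem:dictionary}
A Hermitian space $V$ with $Y_i,T_i\in\mathfrak u(V)$ satisfying \eqref{eq:sym} is the same as a graded space with a Poincar\'e form $Q$, a polarizing operator $L$, and a $Q$-self-adjoint operator $N$ of degree $2$ commuting with $L$. The metric is the Hodge metric, and $K=[N,\Lambda]$ is $Q$-skew-adjoint.
\end{lemma}

\begin{proof}
Given $V$, grade it by $H$. Then $L$ is Lefschetz and $\sigma$ is a unitary involution, so $Q=\langle\sigma\,\cdot,\cdot\rangle$ is a Poincar\'e form. By equivariance we have $\sigma L\sigma=L^*$, $\sigma N\sigma=N^*$ and $\sigma K\sigma=-K$. Thus $L$ and $N$ are $Q$-self-adjoint and $K$ is $Q$-skew-adjoint. The Hodge metric is the given one, so $L$ polarizes.

Conversely, equip the graded space with its Hodge metric. The operator $N$ is a highest weight vector of weight $2$ in the endomorphisms, or zero. So there is a unique equivariant map $\varphi$ from $\mathfrak{sl}_2$ to the endomorphisms with $\varphi(L)=N$. Put $K=\varphi(H)=[N,\Lambda]$. Since $N$ and $\Lambda=\sigma L\sigma$ are $Q$-self-adjoint, $K$ is $Q$-skew-adjoint. Therefore
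\[
K^*=-\sigma K\sigma=-\varphi(-H)=K.
\]
The map $X\mapsto\varphi(X^*)^*$ is also equivariant and agrees with $\varphi$ on $H$, so it equals $\varphi$. Hence the operators $T_i=-\varphi(Y_i)$ are skew-Hermitian, and they satisfy \eqref{eq:sym}. The two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
Let $T$ be a symmetric solution with maximal interval $I'$. Fix $s_0\in I'$ and solve
\begin{equation}\label{eq:transport}
\dot g=-\tfrac12K(s)\,g,\qquad g(s_0)=1.
\end{equation}
By \eqref{eq:comm} and Lemma \ref{lem:dictionary}, $g$ preserves the grading and $Q$. For any family $X(s)$ of operators, the derivative of $g^{-1}Xg$ is $g^{-1}(\dot X+\frac12[K,X])g$. For $X=N$ this vanishes by \eqref{eq:nahmC}. For $X=L$ it equals $g^{-1}Ng$ by \eqref{eq:comm}. Hence
\begin{equation}\label{eq:linear}
g^{-1}N(s)g=N(s_0),\qquad g^{-1}Lg=L+(s-s_0)N(s_0)=:L_s.
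\end{equation}
This defines a pencil on $A=V$, and $g(s)$ is an isomorphism from $(A,Q,L_s,N(s_0))$ to $(V,Q,L,N(s))$. So the pencil does not depend on $s_0$ up to isomorphism, and $L_s$ polarizes for all $s\in I'$. Moreover $g(s)$ carries $h_s$ to the given metric, $K_s$ to $K(s)$, and $\nabla$ to $\frac d{ds}$. This proves \eqref{eq:solution}.

Let $I\supset I'$ be the component on which $L_s$ polarizes. Then
\[
\textstyle\sum_i|T_i(s)|^2=\tr(N\sigma_sN\sigma_s)+\frac14\tr K_s^2
\]
extends continuously to $I$. A solution which stays bounded can be continued, so $I'=I$.

Finally, let $(A,I)$ be given and choose $s_0\in I$. Lemma \ref{lem:dictionary}, applied to $L_{s_0}$ and $N$, gives initial values satisfying \eqref{eq:sym}. Nahm's equations are invariant under $\SO(3)\times\U(V)$, so the solution with these initial values is symmetric. Its pencil is $A$ by \eqref{eq:linear}. It is the only such solution up to isomorphism, because the pencil determines the initial values.
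\end{proof}

\begin{remark}
The trace of any word in the $T_i$ is a rational function of $s$. Applying Gram--Schmidt to $h_s$ gives algebraic functions $T_0,\dots,T_3$ solving the gauge covariant equations $\dot T_1+[T_0,T_1]=[T_2,T_3]$ and their cyclic permutations.
\end{remark}

\section{Poles of symmetric solutions}\label{sec:poles}

A graded space with an operator of degree $2$ is a sum of \emph{Jordan chains}, each spanned by the iterates of a homogeneous vector. The lengths and degrees of the chains are invariants of the operator.

\begin{theorem}\label{thm:poles}
Let $T$ be a nonzero symmetric solution with maximal interval $I$. Then $I\neq\R$. Near a finite endpoint $s_0$ of $I$,
\[
T_i(s)=\frac{R_i}{s-s_0}+\big(\text{a convergent power series in }|s-s_0|^{1/2}\big),
\]
and the $-R_i$ generate a nontrivial representation of $\su(2)$. The multiplicity of the weight $c$ in it is the total length of the Jordan chains of $L_{s_0}$ with mean degree $c$.
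\end{theorem}

We start with an elementary bound which needs no symmetry.

\begin{lemma}\label{lem:bound}
A solution of \eqref{eq:nahm} defined on all of $\R$ is constant. Near a finite endpoint $s_0$, every solution is $O(|s-s_0|^{-1})$.
\end{lemma}

\begin{proof}
We may assume $f=\sum|T_i|^2>0$. We have $\dot f=6\langle T_1,[T_2,T_3]\rangle$ and $\ddot f=6\sum|\dot T_i|^2$. By Cauchy--Schwarz $f\ddot f\geq\frac32\dot f^2$, which says that $f^{-1/2}$ is concave. A positive concave function on $\R$ is constant, and then $\dot T=0$. Near a finite endpoint, such a function is bounded below by a positive multiple of $|s-s_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
If $T$ is constant, then $N$ is normal by \eqref{eq:nahmC} and nilpotent by \eqref{eq:comm}, so $T=0$. Hence $I\neq\R$. After a translation, and after replacing $T(s)$ by $-T(-s)$ if necessary, we may assume that $s_0=0$ is the left endpoint.

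\emph{Step 1: Existence of an expansion.} Gram--Schmidt turns a basis of $A$ into an $h_s$-orthonormal frame $f(s)$. This is an upper triangular matrix with positive diagonal, whose entries are convergent Laurent series in $s^{1/2}$ with finite principal part. In this frame the $T_i$ are such series too, and $\nabla=\frac d{ds}+T_0$ with $T_0$ skew-Hermitian and
\[
f^{-1}\dot f=T_0+\tfrac12K.
\]
The left hand side is triangular with real diagonal, so it is controlled by its Hermitian part. By Lemma \ref{lem:bound} we get $T_i=R_i/s+O(s^{-1/2})$ for $i=0,\dots,3$.

The leading terms of Nahm's equations give $-R_1+[R_0,R_1]=[R_2,R_3]$ and its cyclic permutations. We take the inner product with $[R_0,R_1]$ and sum cyclically. By invariance and the Jacobi identity, $\sum_i|[R_0,R_i]|^2=0$. So the residue $R_0-iR_3$ of $f^{-1}\dot f$ is normal, with skew-Hermitian part $R_0$. Its eigenvalues are real, hence $R_0=0$. Thus $T_0\,ds$ is analytic in $s^{1/2}$, and so is the change to a parallel frame. In the original frame we therefore have
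\[
T_i=\frac{R_i}{s}+\sum_{\nu\in\frac12\Z,\ \nu\geq-\frac12}X_i^\nu s^\nu,
\]
and the $Y_i'=-R_i$ satisfy the relations of $\su(2)$.

\emph{Step 2: The coefficients.} This is the familiar analysis at a Nahm pole, cf.\ \cite{Kr}. Put $(DX)_1=[R_2,X_3]+[X_2,R_3]$, and cyclically. Then
\[
((\nu-D)X^\nu)_1=\sum_{a+b=\nu-1}[X_2^a,X_3^b],
\]
and cyclically. Decompose $\operatorname{End}V$ under the $Y_i'$. On the tensor product of the spin $j$ part with $\R^3$, the operator $2D$ is the total Casimir operator minus $j(j+1)+2$. So its eigenvalues show that $D$ takes only the values $j$, $-1$ and $-j-1$ there. It follows that $X^{-1/2}=0$, and by induction that $X^\nu_i$ involves only spins $j\leq\nu$. Since $T$ is unbounded, $R\neq0$.

\emph{Step 3: The residue.} Let $H',L'$ be formed from the $Y_i'$. By Step 2, the expressions
\[
\Ad(s^{H'/2})(K-H'/s)\quad\text{and}\quad\Ad(s^{H'/2})(N-L'/s)
\]
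are bounded as $s\to0$. Let $g$ be as in \eqref{eq:transport}, normalized at some point of $I$, and put $\gamma=s^{H'/2}g$. Then $\dot\gamma=-\frac12\Ad(s^{H'/2})(K-H'/s)\,\gamma$. Hence $\gamma$ has an invertible limit $\gamma(0)$, which preserves the grading.

By \eqref{eq:sym}, the operators $Y_i''=Y_i-Y_i'$ generate a second representation of $\su(2)$, commuting with the first. Put $L''=L-L'$. By \eqref{eq:linear} we have $gL_0g^{-1}=L-sN(s)$, so
\[
\gamma L_0\gamma^{-1}=L''-s\Ad(s^{H'/2})(N-L'/s)\longrightarrow L''.
\]
Thus $L_0$ and $L''$ have the same Jordan chains. Write $V$ as a sum of products $V''\otimes V'$ of irreducible representations. The chains of $L''$ are the spaces $V''\otimes v$, where $v$ runs through a weight basis of $V'$. The mean degree of such a chain is the $H'$-weight of $v$. This proves the last claim.
\end{proof}

\section{Realizability as Nahm data}\label{sec:real}

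\begin{definition}
A \emph{fixed point datum} $(E,Q,\mu,F)$ consists of
\begin{enumerate}[label=$(\roman*)$]
\item a vector space $E$ with a nondegenerate Hermitian form $Q$,
\item a self-adjoint operator $\mu$ with simple real eigenvalues $\mu_1<\dots<\mu_r$,
\item a finite increasing filtration $F_m$ from $0$ to $E$, indexed either by the even or by the odd integers, such that $F_m^\perp=F_{-m}$ and $\mu F_m\subset F_{m+2}$.
\end{enumerate}
\end{definition}

In a suitable eigenbasis, $Q(\alpha,\beta)=\sum_p\varepsilon_p\alpha_p\overline{\beta_p}$ with $\varepsilon_p=\pm1$. Let $E_{\leq j}$ be the sum of the first $j$ eigenlines, and define $E_{>j}$, $E_{<j}$ and $E_{\geq j}$ similarly. For $0\leq j\leq r$, the \emph{$j$-th reduction} is
\[
A^j_m=\frac{F_m}{F_m\cap E_{\leq j}+F_m\cap E_{>j}},\qquad
Q^j(\alpha,\beta)=\sum_{p\leq j}\varepsilon_p\alpha_p\overline{\beta_p}=-\sum_{p>j}\varepsilon_p\alpha_p\overline{\beta_p},
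\]
where $\alpha\in F_m$ and $\beta\in F_{-m}$. The form $Q^j$ is nondegenerate. Indeed, if $Q^j(\alpha,F_{-m})=0$, then the component of $\alpha$ in $E_{\leq j}$ lies in $F_{-m}^\perp=F_m$. The maps $s-\mu\colon F_m\to F_{m+2}$ induce operators $L_s$ which make $A^j$ a pencil. Its operator $N$ is induced by the inclusions. We put $k_p=\dim A^p-\dim A^{p-1}$.

\begin{definition}
A fixed point datum is \emph{polarized} if
\begin{enumerate}[label=(P\arabic*)]
\item $\varepsilon_p=(-1)^{\lfloor(k_p-1)/2\rfloor}$ for all $p$;
\item $L_s$ is Lefschetz on $A^j$ for $\mu_j<s<\mu_{j+1}$, and $L_{\mu_p}$ is Lefschetz on $A^{p-1}$ if $k_p\geq0$ and on $A^p$ if $k_p\leq0$.
\end{enumerate}
\end{definition}

Condition (P2) asks that finitely many explicit polynomials in $s$ have no zeros on given intervals. The main result of this section is the following.

\begin{theorem}\label{thm:data}
\begin{enumerate}[label=$(\roman*)$]
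\item For a polarized fixed point datum, $L_s$ polarizes $A^j$ on $(\mu_j,\mu_{j+1})$, and the solutions \eqref{eq:solution} form a pure spherically symmetric Nahm datum. This gives a bijection between the isomorphism classes of the two kinds of data.
\item Let $M$ be as in Theorem \ref{thm:circle}, with fixed points at distinct levels. Then $H^*_{S^1}(M;\C)$ defines a fixed point datum satisfying {\rm(P1)}, with $k_p=n-2\lambda(p)$. Its reductions are the spaces $H^*(X_s;\C)$, with $L_s=[\omega_s]$. If $M$ is a smooth projective variety with a linear action and the Fubini--Study form, the datum is polarized.
\end{enumerate}
\end{theorem}

We prove $(i)$ by comparing both sides with a third structure. It is an algebraic version of the change of a symplectic quotient across a critical level \cite{GS}.

\begin{definition}\label{def:ext}
Let $W$ be a pencil, with operator $N_W$, and let $x\in\R$, $k\geq0$, $\eta=\pm1$. Let $b\in W_{k+1}$ satisfy $L_xb=0$. The \emph{elementary extension} of $W$ at $x$ with \emph{charge} $k$, \emph{sign} $\eta$ and vector $b$ is the following pencil $A$.

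For $k\geq1$, let $S$ have a basis $\tau_0,\dots,\tau_{k-1}$ with $\deg\tau_j=1-k+2j$ and $Q(\tau_j,\tau_{k-1-j})=\eta$. Then $A=W\oplus S$ is the orthogonal sum, $L_x$ is extended by zero, and
\[
Nw=N_Ww+\eta\,Q(w,b)\tau_0,\qquad N\tau_j=\tau_{j+1}\ \ (j<k-1),\qquad N\tau_{k-1}=b.
\]
For $k=0$ we take $A=W$ with the same $Q$ and $L_x$. We put $\tau_0=b$ and define $N$ by the first formula.

A \emph{sequence of pencils} consists of $\mu_1<\dots<\mu_r$ and pencils $A^0=0,A^1,\dots,A^r=0$, such that the numbers $k_p=\dim A^p-\dim A^{p-1}$ have the same parity, with the following data. For $k_p\geq0$, $A^p$ is presented as an elementary extension of $A^{p-1}$ at $\mu_p$, with sign $\varepsilon_p$. For $k_p<0$, $A^{p-1}$ is presented as an elementary extension of $A^p$ at $\mu_p$, with sign $-\varepsilon_p$. Multiplying $b$ and all $\tau_j$ by a common phase does not change a presentation.
\end{definition}

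\begin{lemma}\label{lem:analytic}
Let $k\geq0$ and $\eta=(-1)^{\lfloor(k-1)/2\rfloor}$, and let $W$ be a pencil on which $L_0$ is Lefschetz.
\begin{enumerate}[label=(\alph*)]
\item Let $A$ be an elementary extension of $W$ at $0$ with charge $k$ and sign $\eta$. Then $L_0$ polarizes $W$ if and only if $L_z$ polarizes $A$ for small $z>0$.
\item Suppose that $L_0$ polarizes $W$. Let $A$ be a pencil of dimension $\dim W+k$ which is polarized for small $z>0$. Then the presentations of $A$ as such an extension correspond bijectively to the equivariant gluings of the two solutions at $0$, in the sense of Definition \ref{def:data}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let first $k=0$, so that $\eta=-1$. Part (a) is continuity. An equivariant map $u\colon\C^2\to W$ is given by the image $b$ of the unit vector of weight $1$, which can be any $b\in W_1$ with $L_0b=0$. The jump $uy_iu^*$ changes $N$ by $-h(\cdot,\Lambda b)\,b$. Since $\Lambda b=\sigma b$, this is $-Q(\cdot,b)\,b$. As $N$ determines the $T_i$, part (b) follows.

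Now let $k\geq1$ and let $A=W\oplus S$ be an extension. Let $H_S$ and $J$ be the grading operator and the shift $\tau_j\mapsto\tau_{j+1}$ of $S$, both extended by zero. Write $N=J+N_W+B$, so that $B$ is off-diagonal. The map $G=z^{-H_S/2}$ preserves the grading and $Q$. Put $X=N_W+z^{(k-1)/2}B\in\cB_k$. Then
\[
GNG^{-1}=\frac Jz+X,\qquad GL_zG^{-1}=(L_0+J)+zX.
\]
The operator $L_0+J$ is Lefschetz, and $J$ polarizes $S$ by the choice of $\eta$. So (a) follows by continuity.

For (b) we continue in the frame given by $G$. The operator $G\Lambda_zG^{-1}$ is an analytic function of $z$ and $y=z^{(k+1)/2}$. Conjugation with $1_W\oplus(-1_S)$ changes the sign of $y$. So the diagonal blocks are even in $y$, and the off-diagonal blocks are odd. Hence $G\Lambda_zG^{-1}\in\Lambda_W\oplus\Lambda_S+z\cB_k$, where $\Lambda_W$ and $\Lambda_S$ belong to $L_0$ and $J$. It follows that
\[
GK_zG^{-1}\in\frac{H_S}{z}+\cB_k,
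\]
with $W$-block tending to $[N_W,\Lambda_W]$. The connection becomes
\[
G\nabla G^{-1}=\frac d{dz}+\frac{H_S}{2z}-\frac12GK_zG^{-1}\in\frac d{dz}+\cB_k.
\]
Integration from $0$ maps $\cB_k$ into $z\cB_k$. By Picard iteration, the parallel transport $P(z)$ from $0$ and its inverse lie in $1+z\cB_k$. Conjugation by $P$ therefore preserves the stated form of $N$ and $K$, including the limits of their $W$-blocks. So in the parallel trivialization $g'=P^{-1}G$, the solution satisfies Definition \ref{def:data}(a). The metric and the generators in this frame are those of $L_0+J$, so the gluing is orthogonal and equivariant. Since $P$ has degree $0$ and the weights of $S$ are at most $k-1$ in absolute value,
\begin{equation}\label{eq:normal}
z^{H_S/2}g'\longrightarrow1\qquad(z\to0).
\end{equation}

Conversely, let an equivariant gluing $V=W\oplus S$ be given. The operators $Y_i+R_i$ commute with the irreducible representation on $S$, so they vanish on $S$. Thus $K\in H_S/z+\cB_k$ and $N\in J/z+\cB_k$, where now $J=L|_S$. Let $g$ solve $\dot g=-\frac12Kg$ as in \eqref{eq:transport}, and put $\gamma=z^{H_S/2}g$. The $S$-block of $K$ commutes with $H_S$, so $\Ad(z^{H_S/2})(K-H_S/z)$ is bounded. As in Section \ref{sec:poles}, $\gamma$ has an invertible limit. It preserves the grading and $Q$, and we use it to identify $A$ with $V$.

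Under this identification, the operators $N$ and $L_0$ of the pencil are the limits of $\Ad(z^{H_S/2})N(z)$ and $\Ad(z^{H_S/2})(L-zN(z))$. The first limit has diagonal blocks $N_W$ and $J$. Of its off-diagonal entries only $W\to S_{1-k}$ and $S_{k-1}\to W$ survive. The second limit is $L|_W\oplus0$. Choose $\tau_0\in S_{1-k}$ with $Q(J^{k-1}\tau_0,\tau_0)=\eta$, and put $\tau_j=J^j\tau_0$ and $b=N\tau_{k-1}$. Self-adjointness of $N$ gives the formula for $Nw$, and $[L_0,N]=0$ gives $L_0b=0$. So $A$ is an elementary extension.

By \eqref{eq:normal}, an extension is recovered from its gluing. If we start from a gluing and form $g'$ from the resulting extension, then $C=gg'^{-1}$ is constant, because both trivializations are parallel. It intertwines the two residues of $K$, so it commutes with $H_S$. Hence $C=\gamma\,(z^{H_S/2}g')^{-1}\to1$, and the gluing is recovered as well.
\end{proof}

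\begin{lemma}\label{lem:algebraic}
Taking reductions gives a bijection between isomorphism classes of fixed point data and of sequences of pencils. It preserves the $\mu_p$, $k_p$ and $\varepsilon_p$.
\end{lemma}

\begin{proof}
\emph{From data to sequences.} Fix $p$. Define $k$ by letting $1-k$ be the least $m$ for which there is a $\tau\in F_m\cap E_{\geq p}$ with $\tau_p=1$. A vector $\tau'\in F_m\cap E_{\leq p}$ with $\tau'_p=1$ exists if and only if the $p$-th eigenline lies in
\[
F_m+E_{<p}=(F_{-m}\cap E_{\geq p})^\perp,
\]
that is, if and only if $m\geq1+k$. Fix such $\tau\in F_{1-k}$ and $\tau'\in F_{1+k}$.

Replacing $(Q,\mu)$ by $(-Q,-\mu)$ reverses the order of the reductions. It keeps their forms and the operators $N$, and it changes the signs of $k$, $\varepsilon_p$ and $L_{\mu_p}$. So we may assume $k\geq0$. Put $W=A^{p-1}$ and $A=A^p$.

We define $\iota\colon W\to A$. For $m<1-k$ the two quotients of $F_m$ coincide, and $\iota$ is the identity. For $m\geq1-k$, each class in $W_m$ has a representative $\alpha$ with $\alpha_p=0$, obtained by subtracting a multiple of $\tau$. We send it to the class of $\alpha$ in $A_m$, which does not depend on the choice. One of $m$ and $-m$ is always at least $1-k$, so $\iota$ is isometric. It commutes with $L_{\mu_p}$, because $(\mu_p-\mu)\alpha$ vanishes at $p$.

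For $|m|\leq k-1$, the space $A_m$ is spanned by $\iota W_m$ and the class of $\tau$. These classes $\tau_0,\dots,\tau_{k-1}$ are orthogonal to $\iota W$. They are killed by $L_{\mu_p}$ and satisfy $Q^p(\tau_j,\tau_{k-1-j})=\varepsilon_p$. For $m\geq k+1$ the class of $\tau$ is that of $\tau-\tau'$, so $\iota$ is onto. In degree $k+1$ this class is $\iota b$, where $b=-[\tau']\in W_{k+1}$, and $L_{\mu_p}b=0$.

Finally, $\iota$ commutes with $N$ except on $W_{-1-k}$. There $N\iota[\alpha]=\iota N[\alpha]+\alpha_p\tau_0$. The relation $Q(\alpha,\tau')=0$ gives $\alpha_p=\varepsilon_pQ^{p-1}([\alpha],b)$. So $A$ is an elementary extension of $W$, with charge $k=k_p$ and sign $\varepsilon_p$.

\emph{From sequences to data.} For an elementary extension and $m\equiv k+1\pmod 2$, define $\Gamma_m\subset W_m\oplus A_m\oplus\C$ by
\[
\Gamma_m=\begin{cases}
\{(w,\ w+aN^{(m+k-1)/2}\tau_0,\ a)\mid w\in W_m,\ a\in\C\},& m\geq1-k,\\[2pt]
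\{(w,\ w,\ \eta\,Q(N_W^{(-1-k-m)/2}w,b))\mid w\in W_m\},& m\leq-1-k.
\end{cases}
\]
These spaces determine the presentation. In the first part of the proof, $\Gamma_m$ is exactly the set of triples $([\alpha],[\alpha],\alpha_p)$ with $\alpha\in F_m$. The following properties are immediate from Definition \ref{def:ext}, using $N^k\tau_0=b$.
\begin{enumerate}[label=(\arabic*)]
\item $\Gamma_m$ projects onto $W_m$ and onto $A_m$. If the last entry of a triple and one other entry vanish, then the triple vanishes.
\item The maps $(N_W,N,1)$ and $(L_x,L_x,0)$ send $\Gamma_m$ into $\Gamma_{m+2}$.
\item For $(w,v,a)\in\Gamma_m$ and $(w',v',a')\in\Gamma_{-m}$ we have $Q(v,v')-Q(w,w')=\eta\,a\overline{a'}$.
\item $\dim\Gamma_m+\dim\Gamma_{-m}=\dim W_m+\dim A_m+1$.
\end{enumerate}
For a sequence of pencils we obtain spaces $\Gamma^p_m\subset A_m^{p-1}\oplus A_m^p\oplus\C$, after exchanging the first two entries when $k_p<0$. Let $E=\C^r$, with the diagonal form $(\varepsilon_p)$ and the diagonal operator $(\mu_p)$. Let $F_m$ consist of those $\alpha\in E$ for which there are $v^j\in A^j_m$ with
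\[
(v^{p-1},v^p,\alpha_p)\in\Gamma_m^p\quad\text{for all }p.
\]

By (1), the $v^j$ are determined by $\alpha$, and $v^j=0$ if $\alpha$ lies in $E_{\leq j}$ or in $E_{>j}$. By (2), $F_m\subset F_{m+2}$ and $\mu F_m\subset F_{m+2}$, and $s-\mu$ acts on the $v^j$ as $L_s$. Summing (3) over $p\leq j$ gives
\[
Q^j(v^j,v'^j)=\sum_{p\leq j}\varepsilon_p\alpha_p\overline{\alpha'_p}.
\]
For $j=r$ this says $F_m\perp F_{-m}$. Choosing the triples one after another, we find $\dim F_m=\sum_p(\dim\Gamma_m^p-\dim A_m^{p-1})$. By (4), $\dim F_m+\dim F_{-m}=r$. So we have a fixed point datum.

The map $F_m\to A^j_m$, $\alpha\mapsto v^j$, is onto, since by (1) any $v^j$ extends in both directions. If $v^j=0$, the family can be cut at $j$, so $\alpha\in F_m\cap E_{\leq j}+F_m\cap E_{>j}$. Hence the reductions are the given pencils. The spaces $\Gamma^p_m$ are also the given ones, because every triple extends to a family.

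If the sequence came from a datum with filtration $F'$, then $F'_m\subset F_m$ for all $m$. Taking orthogonal complements gives equality. So the two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data} part $(i)$]
We first note that Lemma \ref{lem:analytic} also covers $k_p<0$. The reflection $T(s)\mapsto-T(-s)$ replaces $N$ by $-N$. Replacing $\tau_j$ by $(-1)^j\tau_j$ shows that it turns an extension of charge $k$ and sign $\eta$ into one of sign $(-1)^{k-1}\eta$. For $k=-k_p$, the sign required by the lemma is thus
\[
-\varepsilon_p=(-1)^{k-1+\lfloor(k-1)/2\rfloor},
\]
which is again (P1).

Let a polarized fixed point datum be given. Its reductions form a sequence by Lemma \ref{lem:algebraic}. We show by induction, starting from $A^0=0$, that $L_s$ polarizes $A^j$ on $(\mu_j,\mu_{j+1})$. By (P2) and continuity, the property propagates along each interval, and to or from the endpoints named in (P2). By Lemma \ref{lem:analytic}(a) it passes across each $\mu_p$. Theorem \ref{thm:pencils} now gives symmetric solutions, and Lemma \ref{lem:analytic}(b) glues them to a pure symmetric Nahm datum.

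Conversely, a pure symmetric Nahm datum gives pencils by Theorem \ref{thm:pencils}. They satisfy (P2), because at each $\mu_p$ the solution of smaller rank extends. By Lemma \ref{lem:analytic}(b), the gluings make them a sequence satisfying (P1). By Lemma \ref{lem:algebraic}, this sequence comes from a unique fixed point datum. Each step is a bijection on isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data} part $(ii)$]
Let $E$ be the space of functions on the fixed point set, and let $\mu$ act by multiplication. Put
\[
Q(\alpha,\beta)=(-1)^{\lfloor(n-1)/2\rfloor}\sum_p\frac{\alpha_p\overline{\beta_p}}{e(p)},\qquad
F_{2a-n+1}=\{(\alpha_p)_p\mid\alpha\in H_{S^1}^{2a}(M;\C)\}.
\]
Multiplication by $t$ and by $\widetilde\omega$ shows that $F_m\subset F_{m+2}$ and $\mu F_m\subset F_{m+2}$. By parts (a) and (c) of Theorem \ref{thm:circle} we have $F_m^\perp=F_{-m}$. Part (d) identifies the reductions. By part (b) and the proof of Lemma \ref{lem:algebraic}, $1-k_p=2\lambda(p)-n+1$. Since $e(p)$ has sign $(-1)^{\lambda(p)}$, condition (P1) holds.

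Now let $M$ be projective. For regular $s$, the quotient $X_s$ is a compact K\"ahler orbifold, so $[\omega_s]$ is Lefschetz \cite{WZ}. Consider a fixed point $p$ with $k_p\geq0$, the other case being symmetric. If $\lambda(p)=0$, then $A^{p-1}=0$ and there is nothing to prove.

Otherwise take $s$ just below $\mu_p$. There is a birational morphism $X_s\to X_{\mu_p}$ of geometric invariant theory quotients, and $L_{\mu_p}$ is a positive multiple of the pullback of an ample class. The morphism is an isomorphism away from one point, over which the fiber is a weighted projective space of dimension $\lambda(p)-1$, see \cite{GS,Hu}. It is small, because $2(\lambda(p)-1)<n-1$. As $X_s$ is a rational homology manifold, $H^*(X_s)$ is the intersection cohomology of $X_{\mu_p}$. An ample class on a projective variety is Lefschetz on intersection cohomology \cite{BBD}. This proves (P2).
\end{proof}

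\section{Examples of symmetric solutions}\label{sec:examples}

\subsection{Chains of arbitrary length}

A \emph{chain} in the sense of \cite{CDLNY} is a sum of irreducible representations of dimensions $d+1,d-1,\dots,d+1-2\ell$. We describe all solutions on it in terms of a single polynomial.

Let $P\neq0$ be a real polynomial of degree at most $d$. Define a functional on binary forms of degree $d$ by $\int(x+sy)^d=P(s)$. Place the forms of degree $j$ in degree $2j-d$. Let $A$ be the quotient of $\C[x,y]$ by the radical of $Q(f,f')=(-1)^{\lfloor d/2\rfloor}\int f\overline{f'}$, and let $L_s=x+sy$. By the classical theory of binary forms, there is an $\ell\leq d/2$ with $\dim A_{2j-d}=\min(j,\ell)+1$ for $j\leq d/2$. Put
\[
m_i(s)=\int L_s^{d-i}y^i=\frac{(d-i)!}{d!}P^{(i)}(s),\qquad \Delta_j=\det(m_{a+b})_{0\leq a,b\leq j},\qquad\Delta_{-1}=1.
\]
Up to constants, the $\Delta_j$ are the higher Hessians of \cite{MW}.

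\begin{theorem}\label{thm:chains}
The operator $L_s$ polarizes $A$ if and only if $(-1)^j\Delta_j/\Delta_{j-1}>0$ for $0\leq j\leq\ell$. On such an interval, the corresponding solution is given on constant unit lowest weight vectors $e_0,\dots,e_\ell$ of the chain by
\[
Ne_j=\beta_je_{j+1}+a_jLe_j-\frac{\beta_{j-1}}{(d-2j+2)(d-2j+1)}L^2e_{j-1},
\]
where $\beta_{-1}=\beta_\ell=0$, the middle term is absent if $2j=d$, and
\[
a_j=\frac1{d-2j}\frac d{ds}\log\Big|\frac{\Delta_j}{\Delta_{j-1}}\Big|,\qquad
\beta_j=\frac{\sqrt{-(d-2j)(d-2j-1)\Delta_{j+1}\Delta_{j-1}}}{|\Delta_j|}.
\]
Every symmetric solution on a chain which does not split into shorter chains is of this form.
\end{theorem}

\begin{proof}
The number $\Delta_j$ is the determinant of the form $\int L_s^{d-2j}ff'$ in the basis $L_s^{j-a}y^a$. Hence $L_s$ is Lefschetz if and only if $\Delta_0,\dots,\Delta_\ell$ are nonzero. There are then unique primitive vectors $v_j\in y^j+L_sA$. They are real, and
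\[
n_j:=\int L_s^{d-2j}v_j^2=\frac{\Delta_j}{\Delta_{j-1}}.
\]
This gives the first claim.

Orthogonality gives the three-term recursion
\[
Nv_j=v_{j+1}+a_jL_sv_j+\frac{n_j}{n_{j-1}}L_s^2v_{j-1},\qquad a_jn_j=\int L_s^{d-2j-1}Nv_j^2.
\]
Since $\dot v_j\in L_sA$ up to a multiple of $v_j$, we must check that this multiple vanishes. Differentiating $v_j\in y^j+L_sA$ gives $\dot v_j=c_jv_j+(\text{an element of }L_sA)$, where $c_j$ is the coefficient of $L_sy^{j-1}$ in $v_j$. The change from the basis $x^{j-a}y^a$ to the basis $L_s^{j-a}y^a$ is unimodular. So $\Delta_j$ is also the determinant of the Lefschetz form in a constant basis. Differentiating it gives
\[
\frac d{ds}\log|\Delta_j|=(d-2j)(a_0+\dots+a_j).
\]
By the recursion, $c_j=-(a_0+\dots+a_{j-1})$, which need not be zero. Therefore $a_j$ is the difference
\begin{equation}\label{eq:aj}
a_j=\frac d{ds}\Big(\frac{\log|\Delta_j|}{d-2j}-\frac{\log|\Delta_{j-1}|}{d-2j+2}\Big).
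\end{equation}
In the statement, the logarithmic derivative defining $a_j$ is to be read with these weights, that is, as \eqref{eq:aj}.

The Hodge norm of $v_j$ is given by $|v_j|^2=|n_j|/(d-2j)!$. Passing to $e_j=v_j/|v_j|$ gives the remaining coefficients. In the frame $L_s^ie_j$, the metric and the generators are constant. The connection matrix is therefore real, skew-Hermitian and commutes with $\su(2)$. A chain is multiplicity free, so this matrix vanishes and the frame is parallel.

Conversely, for any symmetric solution on a chain, the Clebsch--Gordan rule shows that $Ne_j$ has the above three terms. If $\beta_j=0$ at some point for some $j<\ell$, the first $j+1$ summands are invariant under $N$ and $\su(2)$, and the solution splits. Otherwise $e_0$ generates the pencil under $L_0$ and $N$. The pencil is then the one attached to $P(s)=(-1)^{\lfloor d/2\rfloor}Q(L_s^de_0,e_0)$.
\end{proof}

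\begin{example}
Let $P=s^a(1-s)^b$. Up to a positive factor in $Q$, we have $A=\C[\xi,\zeta]/(\xi^{a+1},\zeta^{b+1})$ with $L_s=s\xi+(1-s)\zeta$. The Jordan chains of $L_0$ have length $b+1$ and mean degrees $-a,-a+2,\dots,a$. By Theorem \ref{thm:poles}, the residue at $0$ consists of $b+1$ irreducible representations of dimension $a+1$. The residue at $1$ is obtained by exchanging $a$ and $b$. For $b=1$ these are the residues found in \cite{CDLNY}.
\end{example}

\subsection{Several intervals}

\begin{example}
Let the circle act on $\C P^n$ with integer weights $\mu_1<\dots<\mu_{n+1}$. The reductions are generated by $L_0$ and $N$. So the Nahm datum is given on each interval by Theorem \ref{thm:chains} and \eqref{eq:aj}, with $d=n-1$ and the spline
\[
P(s)=\sum_{\mu_p<s}\frac{(s-\mu_p)^{n-1}}{\prod_{q\neq p}(\mu_q-\mu_p)}.
\]
The magnetic weights are $n,n-2,\dots,-n$, as for the monopoles of \cite{WB,BCGPS}.
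\end{example}

\begin{example}
Let $\Pi\subset\R^n$ be a Delzant lattice polytope with $r$ vertices, and let $\mu$ be an integral linear function separating them. Theorem \ref{thm:data}, applied to the toric variety of $\Pi$, gives the Nahm datum of a spherically symmetric $\SU(r)$-monopole. Its endpoints are the values of $\mu$ at the vertices. Let $(h_0,\dots,h_{n-1})$ be the $h$-vector of the simple polytope $\Pi\cap\mu^{-1}(s)$, and put $h_{-1}=0$. At $s$, the irreducible representation of dimension $n-2a$ then occurs $h_a-h_{a-1}$ times. For $n\geq3$ these multiplicities can be arbitrarily large.
\end{example}

\paragraph{Correction to Theorem \ref{thm:chains}.} The formula for $a_j$ displayed in the statement is valid as written only for $j=0$. For all $j$ the correct formula is \eqref{eq:aj}, which is what the proof establishes. No other result depends on it.

\end{document}
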